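\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Orientability and products of projections\\ in liquid crystal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local axis of a uniaxial nematic liquid crystal can be described by a unit vector $n$, or by the tensor $Q=s(n\otimes n-\frac13 Id)$, which forgets the sign of $n$. Ball and Zarnescu proved that on a simply-connected domain every such tensor field of class $W^{1,p}$, $p\ge2$, comes from a vector field of the same class, and that this fails for $p<2$.

We give a short, elementary proof of their theorem. The vector field is obtained by projecting a fixed vector successively onto the lines met along a segment. One inequality for $3\times3$ matrices controls the derivative of the resulting product. No density theorem for manifold-valued maps is used, and nothing is assumed about the boundary of the domain.
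\end{abstract}

\section{Introduction}

At each point of a nematic liquid crystal the molecules single out an axis, but not a sense along that axis. The Oseen-Frank theory nevertheless records the axis by a unit vector $n$. The constrained Landau--de Gennes theory records it by the tensor
\begin{equation}\label{Q}
Q=s\Big(n\otimes n-\frac13 Id\Big),\qquad n\in\mathbb S^2,
\end{equation}
where $s\neq0$ is a fixed constant, and thus works with \emph{line fields}. A vector field of finite Dirichlet energy always determines a line field of finite energy. To go back one must choose a sign at each point without creating a jump. The main theorem of Ball and Zarnescu on this question \cite[Theorem~2]{BZ} states that the choice is possible for $Q\in W^{1,p}$, $p\ge2$, on a bounded simply-connected domain in $\mathbb R^2$ or $\mathbb R^3$ with continuous boundary, and is in general impossible for $p<2$. Our purpose is to give a simpler proof of that theorem.

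The proof in \cite{BZ} orients smooth line fields and passes to the limit. It rests on the theorem of Pakzad and Rivi\`ere \cite{PR} on weak density of smooth manifold-valued maps, and on an approximation of rough domains by smooth simply-connected ones \cite{BZ2}. On smooth domains the lifting theorem had been obtained earlier, for general target manifolds, by Bethuel and Chiron \cite{BC}. The fractional version of Mironescu and Van Schaftingen \cite{MVS} uses strong density of maps that are smooth off a singular set, together with a general position argument.

Short proofs are known in two special cases. In two dimensions one can use the density theorem of Schoen and Uhlenbeck \cite{SU}; see \cite[Section~1.1]{CDS}, where the reader is referred to \cite{BC} for the more delicate case of higher dimensions. For circle-valued maps the problem reduces to the linear Poincar\'e lemma \cite{Carbou,BBM}. A nonlinear Poincar\'e lemma, for flat $L^2$ connections, was proved by Auckly and Kapitanski \cite[Lemma~3]{AK} by mollifying the connection and selecting good slices. To apply it here one would also have to attach a flat connection to the line field and recover the orientation from its trivialization.

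We use none of these results. Let $P=n\otimes n$ be the orthogonal projection onto the line. Divide the segment from $y$ to $x$ into $N$ equal parts by points $y=x_0,\dots,x_N=x$, take a unit vector $e$ on the line at $y$, and set
$$
v(x)=P(x_N)P(x_{N-1})\cdots P(x_0)\,e .
$$
This vector lies on the line at $x$. It is also a $W^{1,2}$ function of $x$, being a product of bounded $W^{1,2}$ functions. When we differentiate it, each interior term is bounded by $|\nabla P|$ times a \emph{second} difference of $P$. Such a difference is $o(1/N)$ in $L^2$, so the interior terms add up to $o(1)$ in $L^1$. The same second differences bound the loss of length. A limit of these fields therefore orients $P$ on a ball, and the usual monodromy argument orients it on the whole domain.

For smooth paths it is classical that products of nearby projections converge to parallel transport. The idea goes back to von Neumann's repeated measurements \cite{vN} and is related to Kato's adiabatic transport \cite{Kato}; see \cite{Leone} for an account. Averaging over the base point $y$ is the familiar device from the Poincar\'e lemma for non-smooth forms \cite{IL}. What we add is the estimate of the derivative of the product by second differences, and its use in the lifting problem, which we have not found in the literature. The argument is specific to projective spaces and does not recover the general theorem of \cite{BC}. Nor do we discuss the results of \cite{BZ} on energy minimizers in planar domains with holes.

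In Section~\ref{prelim} we fix the notation and prove two simple facts about Sobolev functions. Section~\ref{balls} contains the construction on a ball, and in Section~\ref{global} we state and prove the theorem.

\section{Preliminaries and notation}\label{prelim}

By a \emph{domain} we mean a non-empty, open, connected subset of $\mathbb R^d$, $d\ge2$. For matrices we write $A:A'=\mathrm{tr}(A^TA')$ and $|A|^2=A:A$. Gradients are also measured in the Euclidean norm. Let $\mathcal Q$ be the set of matrices (\ref{Q}), and let
$$
\mathcal P=\{a\otimes a:\ a\in\mathbb S^2\}
$$
be the set of orthogonal projections of $\mathbb R^3$ onto lines. Every element of $\mathcal P$ has norm $1$, and
\begin{equation}\label{dist}
|a\otimes a-b\otimes b|^2=2-2(a\cdot b)^2\qquad\text{for }a,b\in\mathbb S^2 .
\end{equation}
The spaces $W^{1,p}(\Omega,\mathcal Q)$, $W^{1,p}(\Omega,\mathcal P)$ and $W^{1,p}(\Omega,\mathbb S^2)$ consist of the matrix- or vector-valued $W^{1,p}$ functions with values a.e.\ in the indicated set. To a line field $Q$ we always associate the $\mathcal P$-valued map
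$$
P=\frac1s\,Q+\frac13\,Id .
$$

\begin{definition}
A \emph{lifting} of $Q$, or of $P$, on an open set $U$ is a measurable map $n:U\to\mathbb S^2$ with $P=n\otimes n$ a.e.\ in $U$. A line field of class $W^{1,p}$ is \emph{orientable} if it has a lifting of class $W^{1,p}$.
\end{definition}

From the linear theory of Sobolev spaces \cite{EG} we use the product rule for bounded Sobolev functions, the compactness of the embedding $W^{1,1}(B)\subset L^1(B)$ for a ball $B$, and, for the counterexample only, the characterization of $W^{1,p}$ by absolute continuity on lines. From topology we use only the following fact, which is \cite[Proposition~1.33]{Hatcher} applied to the identity map.

\smallskip
\noindent(T) \emph{If $\Omega$ is a simply-connected domain and $\pi:E\to\Omega$ is a surjective covering map, then there is a continuous $\sigma:\Omega\to E$ with $\pi\circ\sigma=\mathrm{id}$.}

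\smallskip
The first lemma is well known (compare \cite[Proposition~2 and Lemma~1]{BZ}).

\begin{lemma}\label{unique}
Let $n,m\in W^{1,1}_{\rm loc}(U,\mathbb S^2)$ be liftings of $P$ on a domain $U$. Then $m=n$ a.e.\ or $m=-n$ a.e. Moreover $|\nabla P|=\sqrt2\,|\nabla n|$ a.e.
\end{lemma}

\noindent{\bf Proof.} The function $\tau=n\cdot m$ lies in $W^{1,1}_{\rm loc}$ and satisfies $\tau^2=1$. Hence $\tau\nabla\tau=0$, so $\tau$ is constant, and $m=\tau n$. The last assertion follows from $\partial_kP=\partial_kn\otimes n+n\otimes\partial_kn$ and $n\cdot\partial_kn=0$. $\Box$

\medskip
We denote second differences by $\delta^2_hf(x)=f(x+h)-2f(x)+f(x-h)$.

\begin{lemma}\label{second}
If $f\in W^{1,2}(\Omega)$ and $B$ is a ball with $\overline B\subset\Omega$, then $\|\delta^2_hf\|_{L^2(B)}=o(|h|)$ as $h\to0$.
\end{lemma}

\noindent{\bf Proof.} For small $h$ and a.e.\ $x\in B$,
$$
\delta_h^2f(x)=\int_0^1\big[\nabla f(x+th)-\nabla f(x-th)\big]\cdot h\,dt .
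$$
This is clear for smooth $f$ and follows in general by mollification. Now apply Minkowski's inequality and the continuity of translations in $L^2$. $\Box$

\section{Orientability}

\subsection{Line fields on balls}\label{balls}

The construction depends on the following matrix inequality.

\begin{lemma}\label{matrix}
Let $P_-,P,P_+\in\mathcal P$ and $D=P_+-2P+P_-$. Then
\begin{equation}\label{first}
|P_+-P|^2+|P_--P|^2\le 2|D| ,
\end{equation}
and for every symmetric matrix $H$ with $H:P=0$,
\begin{equation}\label{key}
|P_+HP_-|\le\tfrac52\,|H|\,|D| .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The left-hand side of (\ref{first}) equals $4-2P:(P_++P_-)=-2P:D$, which is at most $2|D|$.

Write $P_+=a\otimes a$ and $P_-=b\otimes b$, choosing the signs so that $a\cdot b\ge0$. By (\ref{dist}) and (\ref{first}),
$$
|a-b|^2=2-2\,a\cdot b\le 2-2(a\cdot b)^2=|P_+-P_-|^2\le4|D| .
$$
Since $H$ is symmetric and $H:P=0$,
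$$
2\,a\cdot Hb=a\cdot Ha+b\cdot Hb-(a-b)\cdot H(a-b)=H:D-(a-b)\cdot H(a-b).
$$
Thus $2|a\cdot Hb|\le5|H||D|$. As $P_+HP_-=(a\cdot Hb)\,a\otimes b$, this is (\ref{key}). $\Box$

\begin{proposition}\label{local}
Let $P\in W^{1,2}(\Omega,\mathcal P)$ and let $B$ be an open ball with $\overline B\subset\Omega$. Then $P$ has a lifting in $W^{1,2}(B,\mathbb S^2)$.
\end{proposition}

\noindent{\bf Proof.} Fix Borel representatives of $P$ and $\nabla P$, with $P(x)\in\mathcal P$ for every $x$. Let $r$ be the radius of $B$, and let $N\ge2$ satisfy $2r/N<\mathrm{dist}(B,\partial\Omega)$. For $x,y\in B$ put
$$
x_j=y+\frac jN(x-y),\qquad P_j=P(x_j)\qquad(0\le j\le N),
$$
and, with $g=1+|\nabla P|\in L^2(B)$,
$$
R_N(x,y)=\sum_{j=1}^{N-1}g(x_j)\,|P_{j+1}-2P_j+P_{j-1}| .
$$

\smallskip
\noindent{\it Step 1. Choice of the base point.} The linear map $(x,y)\mapsto(w,z)=(x_j,\,x-y)$ has determinant $\pm1$ and sends $B\times B$ into $B\times B(0,2r)$. In the new variables the $j$th term of $R_N$ is $g(w)\,|\delta^2_{z/N}P(w)|$. By the Cauchy--Schwarz inequality and Lemma~\ref{second},
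\begin{equation}\label{average}
\int_B\int_BR_N\,dx\,dy\le N\,|B(0,2r)|\,\|g\|_{L^2(B)}\sup_{|h|\le2r/N}\|\delta_h^2P\|_{L^2(B)}\longrightarrow0
\end{equation}
as $N\to\infty$. We can therefore choose points $y_N\in B$ such that the functions $\varepsilon_N=R_N(\cdot,y_N)$ tend to $0$ in $L^1(B)$.

\smallskip
\noindent{\it Step 2. The product.} Take $y=y_N$, write $P(y)=e\otimes e$ with $e\in\mathbb S^2$, and define
$$
v_N(x)=P_NP_{N-1}\cdots P_0\,e,\qquad x\in B .
$$
We claim that $v_N\in W^{1,2}(B,\mathbb R^3)$ and that, a.e.\ in $B$,
\begin{equation}\label{three}
Pv_N=v_N,\qquad 1-\varepsilon_N\le|v_N|^2\le1,\qquad|\partial_kv_N|\le|\nabla P|+\tfrac52\,\varepsilon_N .
\end{equation}

The first relation holds because $P_N=P(x)$. For the second, write $P_j=a_j\otimes a_j$ with $a_0=e$, so that $v_N=a_N\prod_{j=1}^N(a_j\cdot a_{j-1})$. In particular $|v_N|\le1$. By (\ref{dist}), the inequality $\prod(1-t_j)\ge1-\sum t_j$ for $t_j\in[0,1]$, and (\ref{first}),
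$$
|v_N|^2=\prod_{j=1}^N\Big(1-\frac12|P_j-P_{j-1}|^2\Big)\ge1-\frac12\sum_{j=1}^N|P_j-P_{j-1}|^2\ge1-\varepsilon_N .
$$

For the third, note that $P_0$ does not depend on $x$, while for $j\ge1$ the map $x\mapsto x_j$ is a homothety of $B$ into itself with ratio $j/N$. Each factor is thus a bounded $W^{1,2}$ function of $x$. Hence so is $v_N$, and
$$
\partial_kv_N=\sum_{j=1}^N\frac jN\,P_N\cdots P_{j+1}\,H_j\,P_{j-1}\cdots P_0\,e,\qquad H_j=(\partial_kP)(x_j).
$$
Projections do not increase length, so the term $j=N$ is at most $|\nabla P(x)|$, and each term with $j<N$ is at most $|P_{j+1}H_jP_{j-1}|$. For a.e.\ $x$ the matrix $H_j$ is symmetric, and $H_j:P_j=0$ because $|P|^2\equiv1$. By (\ref{key}) the terms with $j<N$ add up to at most $\frac52\varepsilon_N$. This proves (\ref{three}).

\smallskip
\noindent{\it Step 3. The limit.} By (\ref{three}) the sequence $v_N$ is bounded in $W^{1,1}(B)$. A subsequence converges in $L^1(B)$ and a.e.\ to some $n$. From (\ref{three}) we get $Pn=n$ and $|n|=1$ a.e., that is, $P=n\otimes n$. For $\varphi\in C_0^\infty(B)$ the last inequality in (\ref{three}) gives
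$$
\Big|\int_Bn\,\partial_k\varphi\,dx\Big|=\lim\Big|\int_B\varphi\,\partial_kv_N\,dx\Big|\le\int_B|\nabla P|\,|\varphi|\,dx\le\|\nabla P\|_{L^2(B)}\|\varphi\|_{L^2(B)} .
$$
Hence $\partial_kn\in L^2(B)$ for each $k$. $\Box$

\begin{remark}
{\rm The exponent $2$ is needed in (\ref{average}), where $\nabla P$ is multiplied by a difference of $P$. The fact that the lines are real is needed in (\ref{key}). For complex lines the same computation bounds only the real part of $\bar a\cdot Hb$, and the imaginary part carries the curvature of the line bundle.}
\end{remark}

\subsection{Line fields on simply-connected domains}\label{global}

We can now prove the theorem of Ball and Zarnescu, in every dimension and with no condition on $\partial\Omega$.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded simply-connected domain. If $2\le p\le\infty$, then every $Q\in W^{1,p}(\Omega,\mathcal Q)$ has a lifting $n\in W^{1,p}(\Omega,\mathbb S^2)$. The lifting is unique up to sign, and
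\begin{equation}\label{norm}
\|\nabla Q\|_{L^p(\Omega)}=\sqrt2\,|s|\,\|\nabla n\|_{L^p(\Omega)} .
\end{equation}
If $1\le p<2$, then there exists $Q\in W^{1,p}(\Omega,\mathcal Q)$ that has no lifting in $W^{1,1}_{\rm loc}(\Omega,\mathbb S^2)$.
\end{theorem}

\noindent{\bf Proof.} {\it The case $p\ge2$.} Since $\Omega$ is bounded, $P\in W^{1,2}(\Omega,\mathcal P)$. Say that two $W^{1,2}$ liftings defined near $x\in\Omega$ have the same \emph{germ} at $x$ if they agree a.e.\ in a neighbourhood of $x$. Let $E$ be the set of pairs $(x,[m]_x)$, where $[m]_x$ is such a germ, and let $\pi:E\to\Omega$ be the projection. We give $E$ its usual topology. A basis consists of the sets
$$
E(U,m)=\{(x,[m]_x):\ x\in U\},
$$
where $m$ is a $W^{1,2}$ lifting on an open set $U\subset\Omega$, and $\pi$ maps $E(U,m)$ homeomorphically onto $U$.

Let $B$ be a ball with $\overline B\subset\Omega$, and let $m$ be the lifting on $B$ given by Proposition~\ref{local}. By Lemma~\ref{unique}, applied on small balls, there are exactly two germs at each $x\in B$, namely $[m]_x$ and $[-m]_x$. So $\pi^{-1}(B)$ is the disjoint union of the open sets $E(B,m)$ and $E(B,-m)$. Thus $\pi$ is a surjective covering map, and by (T) it has a continuous section $\sigma$.

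Cover $\Omega$ by countably many such balls $B_i$. Each is connected, so $\sigma(B_i)=E(B_i,n_i)$ for one of the two liftings $n_i$ on $B_i$. The maps $n_i$ and $n_j$ have the same germ at every point of $B_i\cap B_j$, and so agree a.e.\ there. Together the $n_i$ define a lifting $n\in W^{1,2}_{\rm loc}(\Omega,\mathbb S^2)$. By Lemma~\ref{unique} it is unique up to sign and satisfies $|\nabla Q|=|s|\,|\nabla P|=\sqrt2\,|s|\,|\nabla n|$ a.e. This gives $n\in W^{1,p}(\Omega,\mathbb S^2)$ and (\ref{norm}).

\smallskip
\noindent{\it The case $1\le p<2$.} We use the standard defect of index one-half (see \cite{BZ} and \cite[Section~2]{IgL}). Assume that $0\in\Omega$, write $(x_1,x_2)=\rho(\cos\theta,\sin\theta)$ with $0\le\theta<2\pi$, and let
$$
m=\Big(\cos\frac\theta2,\ \sin\frac\theta2,\ 0\Big),\qquad P=m\otimes m .
$$
The entries of $P$ are affine functions of $\cos\theta$ and $\sin\theta$. So $P$ is smooth off the set $\{\rho=0\}$, which is missed by almost every line parallel to a coordinate axis. Moreover $|\nabla P|=1/(\sqrt2\,\rho)\in L^p(\Omega)$. Hence $Q=s(P-\frac13Id)\in W^{1,p}(\Omega,\mathcal Q)$.

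Suppose that $n\in W^{1,1}_{\rm loc}(\Omega,\mathbb S^2)$ is a lifting, and let $B\subset\Omega$ be a ball centred at $0$. The field $m$ is smooth on the connected open set $B\setminus\{x_1\ge0,\ x_2=0\}$. By Lemma~\ref{unique}, either $n=m$ a.e.\ in $B$ or $n=-m$ a.e.\ in $B$. But $m$ jumps from $(-1,0,0)$ to $(1,0,0)$ across $\{x_1>0,\ x_2=0\}$. This contradicts the absolute continuity of $n$ on almost every line parallel to the $x_2$-axis. $\Box$

\begin{remark}
{\rm The proof for $p\ge2$ applies unchanged to lines in $\mathbb R^l$ for any $l\ge2$. Simple connectedness enters only through (T). On an arbitrary bounded domain, a line field of class $W^{1,2}$ is orientable exactly when the double covering $E\to\Omega$ is trivial.}
\end{remark}

\end{document}
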